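\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{inftheorem*}{Theorem (informal)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}

\title{On Bayesian Coarse Correlated Equilibria in First-Price and All-Pay Auctions: A Short Proof of Near-Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Ahunbay and Bichler (SODA 2025) on discretised first-price and all-pay auctions, which bounds the distance from any Bayesian coarse correlated equilibrium (BCCE) with symmetric support to the canonical Bayes-Nash equilibrium. We give a short proof under the same hypotheses and with the same constants. The proof writes weighted regret minus distance as an integral over bid levels, and shows that the equilibrium minimises the integrand at every level. It applies directly to arbitrary measurable strategies, so it needs no variational calculus, no approximation of strategies, and no induction on swaps of bids. The uniqueness theorems for the continuous auctions follow in a few lines. A further argument removes the symmetry assumption for first-price auctions, which answers a question of Ahunbay and Bichler for that format.
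\end{abstract}

\section{Introduction}

One item is sold to $N$ buyers with i.i.d.\ private valuations, by a first-price or an all-pay auction. If valuations and bids lie on finite grids and the buyers learn without external regret, their average play approaches the set of Bayesian coarse correlated equilibria (BCCE). Ahunbay and Bichler \cite{AB} proved that on a fine grid, every BCCE with symmetric support is close to the canonical equilibrium $\beta$ of the continuous auction. The prior must satisfy a mild condition for the all-pay auction, and a concavity condition for the first-price auction.

Their proof first treats smooth, strictly increasing strategies. Strategies on a grid have ties and jumps, and need not be monotone; each of these features is then removed by its own reduction. This leads us to ask:
\begin{center}
\emph{``Can the bound be proven for all bidding strategies at once?''}
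\end{center}
It can, if a strategy is described by the sets of types which bid above each level $b$.

\subsection{Contributions}

Our main contribution is a short, self-contained proof of the main result of \cite{AB}, their Theorem~5.7.

\begin{inftheorem*}[Theorem \ref{thm:main}]
Under the hypotheses of \cite{AB}, the weighted squared Wasserstein-$2$ distance from a BCCE with symmetric support to $\beta$ obeys the explicit bound of \cite{AB}, which vanishes as the grids become fine.
\end{inftheorem*}

We keep the certificate of \cite{AB}: every type deviates to its equilibrium bid, and its regret is divided by its valuation. The difficulty is to show that this weighted regret dominates the distance to $\beta$. In \cite{AB} this takes a variational computation with a case analysis over intervals (Theorems 4.5 and 4.9), a comparison of objectives (Proposition 4.10), a perturbation to remove ties (Lemma 5.4), a transport lemma proven by induction on swaps (Lemmas 5.5 and B.1), and a smoothing of jumps (Lemma 5.6).

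Proposition \ref{prop:key} replaces this whole chain, for both formats together. At a fixed level $b$, a strategy is essentially a set $S$ of types. We award the item to the highest type in $S$, slide $S$ to the top of the type space, and optimise its length. Each step is a monotonicity statement in one variable. The same computation recovers the uniqueness results of \cite{AB} for continuous auctions, without any smoothness of the strategies (Theorems \ref{thm:unique} and \ref{thm:strict}).

The method also reaches beyond symmetric support, which \cite[Section 6]{AB} leaves open.

\begin{inftheorem*}[Theorem \ref{thm:asym}]
For first-price auctions with any number of buyers, and for all-pay auctions with two buyers, the same bound holds for every BCCE.
\end{inftheorem*}

\subsection{Related Work}

The closest work is \cite{AB}. From it we take the weights placed on the regrets, the derivative estimate (\ref{eq:D}), and the rounding argument of Lemma \ref{lem:round} (their Proposition 5.1). We prove all that we use. The equilibrium notion and its link to learning are those of Hartline, Syrgkanis and Tardos \cite{HST}. Sandomirskiy and Wincelberg \cite{SW} characterise uniqueness of a pure coarse correlated equilibrium in general finite games by a single weighted inequality.

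Our tools are classical, namely the layer-cake representation and the bathtub principle \cite[Chapter 1]{LL}, and they have precedents in auction theory. Kumar, Schneider and Sivan \cite{KSS} describe a monotone strategy by the probabilities of bidding at least each level, which makes a single buyer's problem concave. Passing to an efficient allocation is a step in the revenue bound of Bergemann, Brooks and Morris \cite{BBM}. The two-buyer all-pay case of Theorem \ref{thm:asym} reflects the known fact that this game is strategically zero-sum in the sense of Moulin and Vial \cite{MV}; see Pavlov \cite{Pav} for its communication equilibria.

Later work on learning in these auctions treats gradient dynamics, through a refinement of BCCE \cite{BDB} or through comparison principles for symmetric self-play \cite{BHH}. We know of no proof of Theorem \ref{thm:main} other than the original one.

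\subsection{Organisation of the Paper}

Section \ref{sec:prelim} fixes the model and the constants. Section \ref{sec:key} proves the regret inequality, and Section~\ref{sec:unique} deduces uniqueness for continuous auctions. Section \ref{sec:disc} derives the main theorem, using only Sections \ref{sec:prelim} and \ref{sec:key}. Section \ref{sec:asym} treats asymmetric support, and Section \ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the setting of \cite{AB} in quantile space. We write $|S|$ for Lebesgue measure, $\I_S$ for the indicator of $S$, and FP, AP for the two auction formats.

\subsection{Auctions, Equilibria \& Discretisations}

There are $N\ge2$ buyers with independent types, uniform on $[0,1]$. Type $\theta$ has valuation $v(\theta)=F^{-1}(\theta)$, where $F$ is the prior c.d.f. The function $v$ is continuous and strictly increasing, is continuously differentiable on $(0,1]$, and has $v(0)=0$. Bids lie in $B=[0,M]$ with $M\ge v(1)$. The highest bid wins, and ties are broken uniformly.

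A \textbf{profile} is a tuple $\lambda=(\lambda_1,\dots,\lambda_N)$ of measurable strategies $\lambda_i:[0,1]\to B$. It is \textbf{symmetric} if all $\lambda_i$ coincide, and we then identify it with the common strategy. Given $\lambda$, let $x_i(b)$ be the probability that buyer $i$ wins with the bid $b$; it is non-decreasing in $b$. With valuation $y$, this bid has utility
\[
U_i(b|y)=x_i(b)(y-b)\quad\text{(FP)},\qquad U_i(b|y)=x_i(b)\,y-b\quad\text{(AP)}.
\]

\begin{definition}
A \textbf{BCCE} is a probability measure $\sigma$ on profiles such that
\[
\E_{\lambda\sim\sigma}\big[U_i(b|v(\theta))-U_i(\lambda_i(\theta)|v(\theta))\big]\le0
\]
for every buyer $i$, type $\theta$ and bid $b$, the bracket being jointly measurable in $(\lambda,\theta,b)$. It has \textbf{symmetric support} if it is concentrated on symmetric profiles.
\end{definition}

\begin{definition}
A \textbf{$\delta$-fine discretisation} consists of finite sets $V_n\subseteq[0,v(1)]$ and $B_n\subseteq B$, with $0\in V_n$ and $0,M\in B_n$, such that every valuation is within $\delta$ of $V_n$ and every bid is within $\delta$ of $B_n$. In the discretised auction, valuations are rounded down to $V_n$. Its BCCE are defined as above, for strategies $V_n\to B_n$, valuations in $V_n$ and deviations in $B_n$.
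\end{definition}

We regard a strategy $V_n\to B_n$ as a step function on $[0,1]$, in which type $\theta$ places the bid of its rounded valuation. This leaves the functions $x_i$ unchanged.

The canonical equilibrium is $\beta(\theta)=\int_0^\theta(N-1)s^{N-2}v(s)\,ds$ for AP, and this integral divided by $\theta^{N-1}$ for FP. It is continuous with $\beta(0)=0$. On $(0,1]$ it satisfies $0<\beta<v$, $\beta'>0$ and
\begin{equation}\label{eq:ode}
\theta\beta'=(N-1)(v-\beta)\quad\text{(FP)},\qquad \beta'=(N-1)\theta^{N-2}v\quad\text{(AP)}.
\end{equation}

\subsection{Regret, Distance \& the Two Constants}

Let $r_i(\theta)=U_i(\beta(\theta)|v(\theta))-U_i(\lambda_i(\theta)|v(\theta))$ be the regret for not placing the equilibrium bid. The \textbf{weighted regret} and the \textbf{distance} of a profile are
\[
R(\lambda)=\frac1N\sum_i\int_0^1\frac{r_i(\theta)}{v(\theta)}\,d\theta,\qquad
W(\lambda)=\frac1N\sum_i\int_0^1\theta^{N-2}\,\frac{(\lambda_i(\theta)-\beta(\theta))^2}{2}\,d\theta .
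\]
Since $r_i/v\ge-2$, the first integral is defined in $(-\infty,\infty]$, and it commutes with $\E_\sigma$ by Tonelli's theorem. To treat both formats together, set
\begin{align*}
\text{FP:}\qquad \kappa&=N-1, & w(\theta)&=\frac{\theta}{v(\theta)}, & D&=\inf_{(0,1]}\frac{\theta^2v'}{(2N-3)v^3};\\
\text{AP:}\qquad \kappa&=0, & w(\theta)&=\frac{1}{\theta^{N-2}v(\theta)}, & D&=\inf_{(0,1]}\frac{v'}{(2N-3)v^3}.
\end{align*}
In both cases $\theta^\kappa/v=\theta^{N-2}w$, and we let
\[
C=\min\Big\{\inf_{(0,1]}\frac{-w'}{\beta'},\ \frac1{v(1)M}\Big\}.
\]
As $w'/\beta'$ is the derivative of $w\circ\beta^{-1}$ at $\beta(\theta)$, these are exactly the constants $C^{\mathcal A},D^{\mathcal A}$ of \cite{AB}.

Suppose that $0\le K\le\min\{C,D\}$. From $K\le C$ and $w(1)=1/v(1)$ we get
\begin{equation}\label{eq:C}
w+K\beta\text{ is non-increasing},\qquad w\ge w(1)\ge KM .
\end{equation}
Next, $(\theta^{N-2}\beta)'=\theta^{N-3}(\theta\beta'+(N-2)\beta)$. By (\ref{eq:ode}), this is at most $(2N-3)\theta^{N-3}v$ for FP. For AP, where $\beta\le\theta^{N-1}v$, it is at most $(2N-3)\theta^{2N-4}v\le(2N-3)v$. So in both formats $K\le D$ gives
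\begin{equation}\label{eq:D}
K(\theta^{N-2}\beta)'\le\theta^\kappa v'/v^2 .
\end{equation}

\section{Regret in Continuous Auctions}

In this section, we compare $R$ with $W$ for a single symmetric profile, and then take expectations to obtain uniqueness.

\subsection{One Bid Level at a Time}\label{sec:key}

\begin{proposition}\label{prop:key}
If $0\le K\le\min\{C,D\}$, then $R(\lambda)\ge K\,W(\lambda)$ for every symmetric profile $\lambda$.
\end{proposition}

\begin{proof}
We drop the buyers' indices. Let $p(\theta)$ be the probability that type $\theta$ pays its bid, which is $x(\lambda(\theta))$ for FP and $1$ for AP. The item is always sold, so $\int_0^1x(\lambda(\theta))\,d\theta=1/N$. By (\ref{eq:ode}), $w\beta'/(N-1)$ equals $1-\beta/v$ for FP and $1$ for AP. Hence
\[
R(\lambda)=\mathrm{const}+\int_0^1x(\beta(\theta))\,\frac{w\beta'}{N-1}\,d\theta+\int_0^1\frac{p\,\lambda}{v}\,d\theta,
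\]
where ``const'' always denotes a finite number independent of $\lambda$.

For a level $b\in(0,M)$, define
\[
S=\{\theta:\lambda(\theta)>b\},\qquad h=1-|S|,\qquad
(t,w_b)=\begin{cases}\big(\beta^{-1}(b),\,w(\beta^{-1}(b))\big)&b<\beta(1),\\(1,0)&b\ge\beta(1).\end{cases}
\]
Then $x(b)=h^{N-1}$, except at the countably many atoms of the bid distribution. Substitute $b=\beta(\theta)$ in the first integral above, and write $\lambda=\int_0^\lambda db$ in the second. In $W$, write $(\lambda-\beta)^2/2=\beta^2/2+\int_0^\lambda(b-\beta)\,db$. Every integrand is non-negative or bounded, so we may exchange the order of integration and obtain
\begin{equation}\label{eq:slice}
\begin{gathered}
R(\lambda)-KW(\lambda)=\mathrm{const}+\int_0^MJ_b(\lambda)\,db,\\
J_b(\lambda)=\frac{w_b\,h^{N-1}}{N-1}+\int_S\Big(\frac{p(\theta)}{v(\theta)}+K\theta^{N-2}(\beta(\theta)-b)\Big)d\theta .
\end{gathered}
\end{equation}
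Since $R(\beta)=W(\beta)=0$, it suffices to show that $J_b(\lambda)\ge J_b(\beta)$ for each $b$. Fix $b$, and let
\[
q(\theta)=1-|S\cap(\theta,1]|=h+|S\cap[0,\theta]| .
\]
The first formula shows that $q(\theta)\ge\theta$. The second shows that $q$ carries Lebesgue measure on $S$ to Lebesgue measure on $[h,1]$.

\medskip\noindent\emph{Step 1: award the item to the highest type in $S$.} We claim that $\int_Sp/v\ge\int_Sq^\kappa/v$. For AP the two sides are equal. For FP, consider the event that some buyer has type in $S$, which is also the event that the winner does. Then $N\int_Sp/v$ is the integral over this event of $1/v$ at the winner's type. Likewise, $N\int_Sq^{N-1}/v$ is the integral over this event of $1/v$ at the highest realised type in $S$. The claim follows because $1/v$ is decreasing.

\medskip\noindent\emph{Step 2: slide $S$ to the top.} Fix $\theta\in S$ with $\theta>0$. By (\ref{eq:D}), the function
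\[
s\longmapsto\frac{q(\theta)^\kappa}{v(s)}+Ks^{N-2}(\beta(s)-b)
\]
has derivative at most $-s^\kappa v'/v^2+K(s^{N-2}\beta)'\le0$ on $[\theta,q(\theta)]$. Its value at $\theta$ is therefore at least its value at $q=q(\theta)$, which is $q^{N-2}\big(w(q)+K(\beta(q)-b)\big)$. Integrate over $S$, and use Step 1 and $h^{N-1}=1-(N-1)\int_h^1s^{N-2}ds$. This gives
\begin{equation}\label{eq:g}
J_b(\lambda)\ge\frac{w_b}{N-1}+\int_h^1s^{N-2}g(s)\,ds,\qquad\text{where }g(s)=w(s)-w_b+K(\beta(s)-b).
\end{equation}

\medskip\noindent\emph{Step 3: optimise the length.} We use (\ref{eq:C}). If $b<\beta(1)$, then $g$ is non-increasing and $g(t)=0$. If $b\ge\beta(1)$, then $t=1$ and $g\ge w-KM\ge0$. In both cases $g\ge0$ below $t$ and $g\le0$ above $t$. Thus
\[
J_b(\lambda)\ge\frac{w_b}{N-1}+\int_t^1s^{N-2}g(s)\,ds=J_b(\beta),
\]
where the equality holds because $\beta$ has $S=(t,1]$ and $p(\theta)=\theta^\kappa$.
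\end{proof}

\subsection{Uniqueness of BCCE}\label{sec:unique}

The equality case of Proposition \ref{prop:key} contains the uniqueness conclusions of \cite[Theorems 4.6 and 4.9]{AB}. Note that $w$ is always strictly decreasing for AP, and is so for FP whenever $v$ is strictly convex.

\begin{theorem}\label{thm:unique}
Suppose that $w$ is strictly decreasing. Then in any BCCE with symmetric support, with probability $1$ every buyer's strategy equals $\beta$ almost everywhere.
\end{theorem}

\begin{proof}
Take $K=0$. We have $R\ge0$ and $\E_\sigma R\le0$, so $R(\lambda)=0$ almost surely. For such $\lambda$, all three steps are tight for almost every $b$. Since $g$ vanishes nowhere except possibly at $t$, Step 3 forces $h=t$. Since $v$ is strictly increasing, Step 2 forces $\theta=q(\theta)\ge h$ for almost every $\theta\in S$. So $S=(t,1]$ up to a null set, and $\int_0^1|\lambda-\beta|\,d\theta=\int_0^M|S\,\triangle\,(t,1]|\,db=0$.
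\end{proof}

For strictly increasing strategies the first two steps are unnecessary, and we are free to change the weight. This gives the uniqueness conclusion of \cite[Theorem 4.5]{AB}, which needs no concavity.

\begin{theorem}\label{thm:strict}
In a first-price auction, any BCCE supported on symmetric, strictly increasing profiles has, with probability $1$, $\lambda=\beta$ almost everywhere.
\end{theorem}

\begin{proof}
Here $x(\lambda(\theta))=\theta^{N-1}$, and $S=(h,1]$ up to a point. Put $z=\beta(1)-\beta$. By (\ref{eq:ode}),
\[
\frac{z\,r}{\theta}=x(\beta(\theta))\,\frac{z\beta'}{N-1}+\theta^{N-2}z\,(\lambda-v),
\]
which is bounded below. The substitutions leading to (\ref{eq:slice}) now give
\[
\int_0^1\frac{z\,r}{\theta}\,d\theta=\mathrm{const}+\int_0^M\Big(\frac{z(t)\,h^{N-1}}{N-1}+\int_h^1s^{N-2}z(s)\,ds\Big)db .
\]
The bracket has derivative $h^{N-2}(\beta(h)-\beta(t))$ in $h$, so its unique minimiser is $h=t$. The left side vanishes at $\beta$, and is therefore positive unless $\lambda=\beta$ almost everywhere. Its expectation under a BCCE is at most $0$, which proves the claim.
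\end{proof}

For continuous strategies, as considered in \cite{AB}, equality almost everywhere is equality everywhere.

\section{Distance Bounds for Discretised Auctions}\label{sec:disc}

In this section, we prove the main theorem. It only remains to bound the regret caused by rounding.

\begin{lemma}\label{lem:round}
Every BCCE $\sigma$ of a $\delta$-fine discretisation satisfies $\E_\sigma r_i(\theta)\le\min\{v(\theta),4\delta\}$ for all $i$ and $\theta$.
\end{lemma}

\begin{proof}
Round $v(\theta)$ down to $y\in V_n$, and round $\beta(\theta)$ up to $\hat b\in B_n$. Each moves by at most $2\delta$. As $x_i(\beta(\theta))\le x_i(\hat b)\le1$ and $\beta\le v$, in both formats
\[
U_i(\beta(\theta)|v(\theta))\le U_i(\hat b|y)+4\delta
\qquad\text{and}\qquad
U_i(\beta(\theta)|v(\theta))\le v(\theta)\le U_i(0|y)+v(\theta).
\]
Also $U_i(\lambda_i(\theta)|v(\theta))\ge U_i(\lambda_i(\theta)|y)$. Subtract, take expectations, and apply the BCCE constraints of the valuation $y$ for the deviations $\hat b$ and $0$.
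\end{proof}

\begin{theorem}[{\cite[Theorem 5.7]{AB}}]\label{thm:main}
Suppose that $\min\{C,D\}>0$. This holds for
\begin{enumerate}
\item an all-pay auction in which $(1/v)'\le-c$ on $(0,1]$ for some $c>0$, and
\item a first-price auction in which $(\theta/v)'\le-c$ on $(0,1]$ for some $c>0$.
\end{enumerate}
Then every BCCE $\sigma$ with symmetric support of a $\delta$-fine discretisation satisfies
\[
\sum_\lambda\sigma(\lambda)\sum_{i=1}^N\int_0^1\theta^{N-2}\,\frac{(\lambda_i(\theta)-\beta(\theta))^2}{2}\,d\theta
\ \le\ \frac{N}{\min\{C,D\}}\left[F(4\delta)+\int_{F(4\delta)}^1\frac{4\delta}{v(\theta)}\,d\theta\right],
\]
and the right side tends to $0$ with $\delta$.
\end{theorem}

\begin{proof}
The left side is $N\,\E_\sigma W$. With $K=\min\{C,D\}$, Proposition \ref{prop:key} and Lemma \ref{lem:round} give
\[
K\,\E_\sigma W\le\E_\sigma R\le\int_0^1\min\Big\{1,\frac{4\delta}{v(\theta)}\Big\}\,d\theta .
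\]
The last integral is the bracket in the statement, and it tends to $0$ by dominated convergence.

We finally check positivity in the two listed cases. In both, $-w'\ge c$. Moreover $\beta'\le(N-1)v(1)$ by (\ref{eq:ode}), where for FP we use $v/\theta=1/w\le v(1)$. So $C>0$. For AP, $v'/v^3\ge c/v(1)$. For FP, $w'\le0$ means $\theta v'\ge v$, whence $\theta^2v'/v^3\ge w/v\ge1/v(1)^2$. So $D>0$.
\end{proof}

\section{Removing the Symmetry Assumption}\label{sec:asym}

The proof of the main theorem is complete. In this section we go further, and let the buyers use different strategies. The decomposition over levels and Step 1 carry over, and an integration by parts takes the place of Step 2.

\begin{theorem}\label{thm:asym}
For a first-price auction with $N\ge2$, and for an all-pay auction with $N=2$, Proposition \ref{prop:key} holds for all profiles, and Theorems \ref{thm:unique} and \ref{thm:main} hold for all BCCE.
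\end{theorem}

\begin{proof}
Lemma \ref{lem:round} does not use symmetry. So we need only extend Proposition \ref{prop:key}, and show that $R(\lambda)=0$ forces every $\lambda_i=\beta$ almost everywhere when $w$ is strictly decreasing. For any profile, $\sum_i\int_0^1x_i(\lambda_i(\theta))\,d\theta=1$.

For AP with $N=2$, each remaining term of $R$ involves only one strategy. Hence $2R(\lambda_1,\lambda_2)=R(\lambda_1,\lambda_1)+R(\lambda_2,\lambda_2)$, and likewise for $W$. Both claims follow from the symmetric case.

For FP, fix $b$. Define $p_j,S_j,q_j$ for each buyer $j$ as before, and keep $t$, $w_b$ and $g$. Let
\[
P_j=\prod_{k\ne j}q_k,\qquad m_j=\frac1{N-1}\sum_{i\ne j}\ \prod_{k\ne i,j}q_k,\qquad e_j=\frac{P_j-\theta^{N-1}}{N-1}\ge0 .
\]
These functions are Lipschitz. As $q_j'=\I_{S_j}$ almost everywhere, the product rule gives
\begin{equation}\label{eq:product}
\sum_j\I_{S_j}m_j=\sum_j\frac{P_j'}{N-1}=\sum_j(\theta^{N-2}+e_j').
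\end{equation}
Outside countably many levels, $x_j(b)=P_j(0)$. So (\ref{eq:slice}) holds with $J_b$ averaged over the buyers $j$, and with $P_j(0),S_j,p_j$ in place of $h^{N-1},S,p$. Comparing the winner with the highest type that bids above $b$, as in Step 1, gives $\sum_j\int_{S_j}p_j/v\ge\sum_j\int_{S_j}P_j/v$. By (\ref{eq:product}), $\sum_jP_j(0)=N-(N-1)\sum_j\int_{S_j}m_j$. Substituting both, and recalling that $w=\theta/v$, we find
\begin{equation}\label{eq:asym}
NJ_b(\lambda)\ge\frac{Nw_b}{N-1}+\sum_j\int_{S_j}(g\,m_j+E_j)\,d\theta,\qquad
E_j=\frac{P_j-\theta m_j}{v}-K(\beta-b)(m_j-\theta^{N-2}).
\end{equation}
Apply the union bound $1-\prod a_i\le\sum(1-a_i)$ to the numbers $a_i=\theta/q_i\in(0,1]$, $i\ne j$, and multiply by $P_j$. This gives
\[
P_j-\theta m_j\ge e_j,\qquad\text{and hence}\qquad 0\le\theta(m_j-\theta^{N-2})\le(N-2)e_j .
\]
On $(0,t)$ we have $g\ge0$ and $\beta\le b$, so the integrand in (\ref{eq:asym}) is non-negative there. This settles the case $t=1$. If $t<1$, then on $(t,1]$,
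\[
E_j\ge e_j\Big(\frac1v-\frac{(N-2)Kv}{\theta}\Big)\ge e_j\Big(\frac1v-\frac{\theta v'}{v^2}+K\beta'\Big)=e_j\,g'.
\]
The first inequality uses $\beta-b\le v$. The second uses $\theta v'/v^2\ge(2N-3)Kv/\theta$ and $\beta'\le(N-1)v/\theta$. Since $e_jg'\le0$, we also have $\I_{S_j}E_j\ge e_jg'$. By (\ref{eq:product}), the sum in (\ref{eq:asym}) is therefore at least
\[
\sum_j\int_t^1\big(\theta^{N-2}g+(g\,e_j)'\big)\,d\theta=N\int_t^1\theta^{N-2}g\,d\theta,
\]
because $g(t)=0$ and $e_j(1)=0$. Thus $J_b(\lambda)\ge J_b(\beta)$, which proves the inequality.

Finally, let $K=0$, let $w$ be strictly decreasing, and suppose that $R(\lambda)=0$. Then the above is tight for almost every $b$. On $(0,t)$ we have $g\,m_j>0$, so each $S_j\cap(0,t)$ is null. If $t<1$, then $E_j\ge0\ge e_jw'$ forces $e_jw'=0$ almost everywhere on $(t,1]$. As $w'<0$ on a dense open set and $e_j$ is continuous, $e_j(t)=0$ for all $j$. This means that $q_k(t)=t$ for all $k$. So every $S_k$ equals $(t,1]$ up to a null set, and we conclude as in Theorem \ref{thm:unique}.
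\end{proof}

In these auctions, the bound of Theorem \ref{thm:main} thus applies to the limit points of average play when the buyers run separate no-regret algorithms on their ex-interim utilities.

\section{Further Directions \& Open Questions}\label{sec:open}

We leave two cases open. The first is the all-pay auction with $N\ge3$ and asymmetric support, where the weight $1/v$ does not suffice in general. For example, let $N=3$, $v(\theta)=\theta^a$, $\lambda_1(\theta)=\lambda_2(\theta)=\theta$ and $\lambda_3=0$. As $a\downarrow0$,
\[
3R(\lambda)=2\int_0^1(\theta-\beta)\Big(\frac1v-1\Big)d\theta+\int_0^1\Big(\beta^2-\frac\beta v\Big)d\theta\ \longrightarrow\ \frac15-\frac13<0 .
\]
The second is the first-price auction with a uniform prior, for which the experiments of \cite{AB} suggest convergence. There $w$ is constant and $C=0$, so at levels below $\beta(1)$, Step 3 cannot distinguish between sets of different lengths.

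\end{document}
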